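# A short proof of the closed-loop limit theorem for mean field games of controls with common noise, and of its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djete proved that, for mean field games of controls with nondegenerate common noise, the limits of approximate closed-loop Nash equilibria are exactly the measure-valued equilibria. He proved the same for approximate strong Markovian equilibria. We give a short direct proof of both directions under the same assumptions. It uses no open-loop limit theory, no parabolic regularity theory and no nonlinear equation with rough coefficients. The corresponding results on mean field control follow at once.

## 1. Introduction

**Known results.** Fischer [12] and Lacker [15] studied the limits of open-loop Nash equilibria. Closed-loop convergence was proved under monotonicity by Cardaliaguet, Delarue, Lasry and Lions [3], and without uniqueness by Lacker [16]. Lacker and Le Flem [17] added common noise and simplified the key step through a superposition principle for SPDEs. Their model has constant volatility and no interaction through controls, and their converse gives the players an external signal.

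Djete [5] treated interaction through controls and state-dependent volatility, and proved the converse without a signal. I know of no other proof of his theorem. The later paper [8] concerns interaction through states and a different notion of equilibrium.

The proof in [5] relies on:

- the open-loop limit theorem, its converse and the approximation theory of two companion papers [6, 7];
- the Aronson–Serrin Hölder estimate;
- stability of nonlinear Fokker–Planck equations with measurable feedback;
- a martingale problem for the empirical law of states, noises, controls and likelihood ratios, represented by martingale measures.

**What is new.** The theorem is Djete's. The proof is new, and it replaces those ingredients by three arguments.

1. We freeze the total common displacement of the players instead of the common noise. The population then solves a *linear* equation, driven by an ordinary relaxed control with a compact control set. One continuity lemma handles the approximations (Section 4).
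2. One orthogonality identity shows that a randomly chosen deviator does not change the limit law of the population, and that his noise becomes independent of it. This gives the limit theorem (Section 5).
3. For the converse we sample the equilibrium, including its common drift, and write the samples into short windows of the common noise. A change of measure whose density tends to 1 then restores the McKean–Vlasov equation exactly (Section 6).

Several ideas are borrowed. Treating a deviation by Girsanov's theorem and exploiting the independence of the players' noises comes from [16, 17], and is close in spirit to [14]. Reading the common noise from the population mean comes from [5]. The topology on feedbacks is Borkar's [2], and the smoothing estimate follows the method of [13, 4]. Lemma 5 is a form of the chattering lemma [10]. Absorbing extra randomness into a noise appears in [1, 9].

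## 2. The theorem

Fix $p\ge2$, $\nu\in\mathcal P_{p'}(\mathbb R^n)$ with $p'>p$, and a nonempty compact convex set $U$ in a Euclidean space. Let $\mathcal M=\mathcal P_p(\mathbb R^n\times U)$, with the Wasserstein metric $\mathcal W_p$. Write $m(dx,du)=m_1(dx)m^x(du)$, with $m^x$ jointly Borel in $(m,x)$.

The assumptions are those of [5]. The coefficients $b,\sigma,L,g$ are bounded and Borel. The maps $b,\sigma$ are Lipschitz, and $g$ and each $L(t,\cdot)$ are continuous. The matrices $\sigma(t,x)$ and $\sigma_0$ are square, $\sigma\sigma^\top\ge\theta I$ with $\theta>0$, and $\sigma_0$ is constant and invertible. Finally,
$$b(t,x,m,u)=b^\star(t,m)+b^\circ(t,x,u),\qquad L(t,x,m,u)=L^\star(t,x,m)+L^\circ(t,x,m_1,u).$$
Choosing $b^\star(t,m)=b(t,0,m,u_0)$ and $L^\star(t,x,m)=L(t,x,m,u_0)$ for a fixed $u_0$, we may assume that the summands are bounded and as regular as the sums.

**Flows.** Let $\mathbb M(A)$ be the set of measures $q_t(da)dt$ on $[0,T]\times A$, with each $q_t$ a probability. We identify an $A$-valued path $(a_t)$ with $\delta_{a_t}(da)dt$. A *flow* is a pair
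$$z=(\mu,\Lambda)\in C([0,T];\mathcal P_p(\mathbb R^n))\times\mathbb M(\mathcal M)$$
such that $m_1=\mu_t$ for $\Lambda$-a.e. $(t,m)$. Flows form a Polish space under
$$d(z,z')=\sup_t\mathcal W_p(\mu_t,\mu'_t)+\mathcal W_p(\Lambda/T,\Lambda'/T).$$
We write $z|_t$ for restriction to $[0,t]$, and similarly for paths.

An agent who uses a control $u$ against a random flow $z$ has state and reward
$$dX_t=\int b(t,X_t,m,u_t)\Lambda_t(dm)\,dt+\sigma(t,X_t)dW_t+\sigma_0dB_t,\qquad X_0=\xi\sim\nu,\tag{1}$$
$$\mathbb E\Big[\int L(t,X_t,m,u_t)\Lambda(dt,dm)+g(X_T,\mu_T)\Big].$$
Here $(W,B)$ is a Brownian motion in the ambient filtration. The reward of a flow $z'$ against $z$ is
$$\mathcal J(z',z)=\int\langle L^\star(t,\cdot,m),\mu'_t\rangle\,d\Lambda+\int\langle L^\circ(t,\cdot,\mu_t,\cdot),m\rangle\,d\Lambda'+\langle g(\cdot,\mu_T),\mu'_T\rangle .$$

**The $N$-player game.** The players have independent pairs $(\xi^i,W^i)$ and share $B$. Player $i$ uses $u^i_t=\alpha^i(t,X^1,\dots,X^N)$, where $\alpha^i$ is a progressive Borel function of the paths. He plays against the flow $z^N=(\mu^N,\bar\mu^N)$ given by $\bar\mu^N_t=\frac1N\sum_j\delta_{(X^j_t,u^j_t)}$, and $J_i$ is his reward. Girsanov's theorem gives weak existence and uniqueness in law. Note that $\frac1N\sum_iJ_i=\mathbb E\mathcal J(z^N,z^N)$. A profile is *$\varepsilon$-Nash* if no player gains more than $\varepsilon$ by changing his function $\alpha^i$.

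**Strong equilibria.** A *McKean–Vlasov flow* is a flow $z=(\mu,\bar\mu)$ with $\bar\mu_t=\mathcal L(X_t,u_t\mid\mathcal F^B_t)$, where $X$ solves (1) against $z$. It is *open-loop* if $u$ is predictable for $(\xi,W,B)$. It is *closed-loop* if $u_t=\alpha(t,X_t,\mu)$ with $\alpha$ progressive Borel. An *$\varepsilon$-strong Markovian equilibrium* is a closed-loop flow, with $X$ a strong solution, against which no other feedback $\alpha'(t,X'_t,\mu)$ gains more than $\varepsilon$.

**Measure-valued equilibria.** Such an equilibrium consists of an adapted random flow $z$ and an adapted process $X$ with three properties.

- The variables $\xi$, $W$ and $(B,\Lambda)$ are independent, and
$$dX_t=\iint b(t,X_t,m,u)\,m^{X_t}(du)\Lambda_t(dm)\,dt+\sigma(t,X_t)dW_t+\sigma_0dB_t,\qquad X_0=\xi.\tag{2}$$
- For every $t$, $\mu_t=\mathcal L(X_t\mid B|_t,z|_t)$.
- No progressive Borel feedback $\alpha'(t,X'_t,\Lambda)$ earns more than $\mathbb E\mathcal J(z,z)$ against $z$.

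As usual, the equations in this definition are solved conditionally on the environment $(B,\Lambda)$. This is also how [5, Proposition 3.6] passes to Fokker–Planck equations. Equivalently, the solutions are strong. Indeed, an SDE with bounded Borel drift and a bounded, continuous, uniformly elliptic diffusion coefficient that is Lipschitz in space has a pathwise unique strong solution [20]. This applies to $X-\sigma_0B$ with the environment frozen.

**Theorem 1** ([5, Theorems 2.10 and 2.12]).

(a) *The laws of the flows of $\varepsilon_N$-Nash equilibria, $N\ge1$, are relatively compact in $\mathcal W_p$. If $\varepsilon_N\to0$, every limit point is the law of a measure-valued equilibrium.*

(b) *The same holds for any sequence of $\varepsilon_\ell$-strong Markovian equilibria.*

(c) *The law of every measure-valued equilibrium is the $\mathcal W_p$-limit of laws of $\varepsilon_\ell$-strong Markovian equilibria, with $0<\varepsilon_\ell\to0$.*

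(d) *It is also the $\mathcal W_p$-limit, along all $N$, of laws of $\varepsilon_N$-Nash equilibria, with $0<\varepsilon_N\to0$.*

Let $V^o$ and $V^c$ be the suprema of $\mathbb E\mathcal J(z,z)$ over open-loop and closed-loop McKean–Vlasov flows. Call a profile *symmetric* if $u^i_t=\alpha(t,X^i_t,\mu^N)$ for a single function $\alpha$.

**Theorem 2** ([5, Theorems 2.14 and 2.15]). *Every open-loop law is a $\mathcal W_p$-limit of closed-loop laws. For any sequence of $N$-player profiles, in particular approximate Pareto equilibria, the laws of $z^N$ are relatively compact in $\mathcal W_p$, and each limit point is the limit of laws of symmetric profiles. Moreover,*
$$V^o=V^c=\lim_{N\to\infty}\ \sup_{\alpha^1,\dots,\alpha^N}\frac1N\sum_iJ_i .$$

Apart from textbook probability, and [20] as used above, we need one outside result.

**Superposition principle** ([11, Theorem 2.6], [19]). *A weakly continuous probability solution of a linear Fokker–Planck equation with bounded Borel coefficients is the family of marginals of a solution of the corresponding martingale problem.*

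## 3. Consistent laws

Let $S$ be a deterministic continuous path with $S_0=0$, and let $\beta$ be bounded and Borel. The equation
$$dX_t=\beta(t,X_t)dt+\sigma(t,X_t)dW_t+dS_t,\qquad X_0\sim\nu,\tag{3}$$
is well posed in law by Girsanov's theorem. By superposition, the marginals of $X-S$ are the only probability solution of their Fokker–Planck equation.

Write $z\in\mathrm{FP}(S)$ if, for all $t$ and $f\in C_c^\infty(\mathbb R^n)$, with $f_s=f(\cdot-S_s)$,
$$\langle f_t,\mu_t\rangle=\langle f,\nu\rangle+\int_0^t\!\!\int\big\langle b^\circ(s,\cdot,\cdot)\cdot\nabla f_s+\tfrac12\sigma\sigma^\top(s,\cdot):\nabla^2f_s,\ m\big\rangle\,\Lambda(ds,dm).\tag{4}$$
Equivalently, $\mu$ is the family of marginals of (3) with $\beta(t,x)=\iint b^\circ(t,x,u)m^x(du)\Lambda_t(dm)$. Taking means then gives $S=\mathsf S(z)$, where for any flow we set
$$\begin{aligned}\mathsf S_t(z)&=\langle x,\mu_t-\mu_0\rangle-\int_0^t\!\!\int\langle b^\circ(s,\cdot,\cdot),m\rangle\,d\Lambda,\\ \sigma_0\mathsf B_t(z)&=\mathsf S_t(z)-\int_0^t\!\!\int b^\star\,d\Lambda.\end{aligned}\tag{5}$$
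Call a law $P$ on flows *consistent* if $z\in\mathrm{FP}(\mathsf S(z))$ almost surely and $\mathsf B(z)$ is a Brownian motion in the filtration of $z$.

We use two elementary facts.

**(T1)** A set of flows is relatively compact as soon as its components $\mu$ are. Indeed, since $U$ is compact, the measures $\Lambda$ are then carried by one compact set.

**(T2)** Let $A$ be a compact metric space and let $q^k\to q$ weakly in $\mathbb M(A)$. Let $f^k,f$ be uniformly bounded Borel functions on $[0,T]\times A$, continuous in $a$. Suppose that, for a.e. $t$, $f^k(t,a^k)\to f(t,a)$ whenever $a^k\to a$. Then $\int f^kdq^k\to\int f\,dq$. Indeed, $f^k\to f$ in $L^1([0,T];C(A))$, and jointly continuous functions are dense in that space.

It follows that $\mathsf S$, $\mathsf B$, $\mathcal J$ and $z\mapsto z|_t$ are continuous, and that both sides of (4) are continuous in $(S,z)$.

**Lemma 3.** *The consistent laws and the laws of $z^N$, over all $N$ and all profiles, form a relatively compact set in $\mathcal W_p$. Limits of consistent laws are consistent, and so are limits of laws of $z^N$ as $N\to\infty$.*

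*Proof.* Put
$$K(z)=\sup_t\langle|x|^{p'},\mu_t\rangle^{1/p'}+\sup_{s\ne t}|t-s|^{-1/4}\,\mathcal W_p(\mu_s,\mu_t).$$
Its sublevel sets are relatively compact by Arzelà–Ascoli and (T1), and $d(z,z_0)\le C(1+K(z))$ for a fixed flow $z_0$. In both cases $\mu$ is the family of marginals of an empirical or conditional law of paths. These paths start with law $\nu$ and have bounded drift and volatility. Kolmogorov's criterion therefore gives $\mathbb EK(z)^{p'}\le C$. Since $p'>p$, the first claim follows.

In the $N$-player game, let $S^N_t=\sigma_0B_t+\int_0^tb^\star(s,\bar\mu^N_s)ds$. Then
$$\mathsf S(z^N)-S^N=\sigma_0(\mathsf B(z^N)-B)=\frac1N\sum_i\int_0^\cdot\sigma(s,X^i_s)dW^i_s,\tag{6}$$
whose supremum is $O(N^{-1/2})$ in $L^2$. By Itô's formula, $(S^N,z^N)$ satisfies (4) up to $\langle f,\mu^N_0-\nu\rangle$ and a similar average of stochastic integrals. Hence (4) holds in the limit with $S=\mathsf S(z)$, first for countably many $(f,t)$ and then for all.

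The Brownian law of $B$, and the independence of $B_t-B_s$ from $z^N|_s$, also pass to the limit. For limits of consistent laws the argument is the same, without error terms. ∎

By this lemma, it is enough to prove weak convergence from now on.

## 4. The linear control problem

Let $\gamma_r=\mathcal N(0,rI)$ and $\gamma=\gamma_1$. Our control set is the compact metrizable space
$$\mathcal Y=\{\kappa\in\mathcal P(\mathbb R^n\times U):\kappa_1=\gamma\}.$$
For absolutely continuous $\pi$, set $\pi\otimes\kappa=\pi(dx)\kappa^x(du)$.

Let $\mathrm{Lip}$ be the set of Lipschitz maps $\phi:\mathbb R^n\to U$. For any $\pi$, let $\pi\otimes\phi$ be the image of $\pi$ under $x\mapsto(x,\phi(x))$. We identify $\phi$ with $\gamma\otimes\phi\in\mathcal Y$.

The set $\mathrm{Lip}$ is dense in $\mathcal Y$. To approximate $\kappa$, cut $\mathbb R^n$ into small cubes $Q$ and $U$ into finitely many small cells $U_j\ni u_j$. Split each $Q$ into pieces of $\gamma$-mass $\kappa(Q\times U_j)$, and set $\phi=u_j$ on the $j$th piece. Then mollify $\phi$; its values stay in $U$ by convexity.

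**Lemma 4.** *For each $S$ and $q\in\mathbb M(\mathcal Y)$, there is exactly one flow $z=\Phi(S,q)$ in $\mathrm{FP}(S)$ such that $\Lambda$ is the image of $q$ under $(t,\kappa)\mapsto(t,\mu_t\otimes\kappa)$. The map $\Phi$ is continuous and nonanticipative. Every $z\in\mathrm{FP}(S)$ equals $\Phi(S,q^z)$, where $q^z$ is the image of $\Lambda$ under $(t,m)\mapsto(t,\gamma(dx)m^x(du))$.*

*Proof.* We first show that, for $t>0$, the marginal $\mu_t$ of (3) has a density, and
$$\|\mu_t-\mu_t*\gamma_r\|_1\le Cr^{1/4}\qquad\text{whenever }r^{3/4}\le t\wedge1.\tag{7}$$
The constant is uniform over all $S$ and all $|\beta|\le\|b^\circ\|_\infty$.

Let $Y=X-S$, $\lambda=\mathcal L(Y_t)$ and $\epsilon=r^{3/4}$. Put
$$Y'=Y_{t-\epsilon}+\int_{t-\epsilon}^t\sigma(s,Y_{t-\epsilon}+S_s)dW_s .$$
Since $\beta$ is bounded and $\sigma$ is bounded and Lipschitz, $\mathbb E|Y_t-Y'|\le C\epsilon$. Given the past at time $t-\epsilon$, the variable $Y'$ is Gaussian with covariance at least $\theta\epsilon I$. Its law therefore has $\gamma_{\theta\epsilon}$ as a convolution factor. Using $\|\nabla\gamma_r\|_1\le Cr^{-1/2}$ and $\|\partial_r\gamma_r\|_1\le C/r$, we obtain
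$$\|\lambda*(\gamma_r-\gamma_{r/2})\|_1\le C\epsilon r^{-1/2}+\|\gamma_{\theta\epsilon+r}-\gamma_{\theta\epsilon+r/2}\|_1\le C\epsilon r^{-1/2}+Cr/\epsilon\le Cr^{1/4}.$$
Summing over $r,r/2,r/4,\dots$ and translating by $S_t$ gives the density and (7).

Now define $\mu$ as the family of marginals of (3) with $\beta(t,x)=\iint b^\circ(t,x,u)\kappa^x(du)q_t(d\kappa)$, and define $\Lambda$ as in the statement. For $\Lambda$ of this form, (4) is the linear equation with drift $\beta$. This proves existence, uniqueness and nonanticipativity. The last assertion follows because $\mu_t\ll\gamma$.

For continuity, let $(S^k,q^k)\to(S,q)$ and $z^k=\Phi(S^k,q^k)$. The moment bounds of Lemma 3, applied to $X-S^k$, make $(z^k)$ relatively compact. Pass to a subsequence with limit $z$. Then $z\in\mathrm{FP}(S)$, and (7) gives
$$\|\mu^k_t-\mu_t\|_1\le Cr^{1/4}+Cr^{-1/2}\mathcal W_1(\mu^k_t,\mu_t).$$
So $\mu^k_t\to\mu_t$ in $L^1$ for $t>0$. Consequently,
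$$\mu^k_t\otimes\kappa^k\to\mu_t\otimes\kappa\ \text{ in }\mathcal M\qquad\text{whenever }\kappa^k\to\kappa.\tag{8}$$
For weak convergence in (8), replace $\mu^k_t$ by $\mu_t$ and approximate $d\mu_t/d\gamma$ in $L^1(\gamma)$ by bounded continuous functions. The $p$th moments converge because $\mu^k_t\to\mu_t$ in $\mathcal W_p$. By (8) and (T2), $\Lambda$ is the required image of $q$. Hence $z=\Phi(S,q)$. ∎

**Lemma 5 (sampling).** *Let $A$ be a compact metric space, $A_0\subset A$ dense, and $q$ a random element of $\mathbb M(A)$. Let $h=T/\ell$ and $t_k=kh$. There are finitely valued variables $\zeta_0,\dots,\zeta_{\ell-1}\in A_0$ such that $\zeta_0$ is constant, $\zeta_k$ is a function of $q|_{t_k}$ and of a uniform variable independent of everything else, and the path equal to $\zeta_k$ on $(t_k,t_{k+1}]$ tends to $q$ in probability as $h\to0$.*

*Proof.* For $k\ge1$, draw a point from $h^{-1}q((t_{k-1},t_k]\times\cdot)$, independently given $q$. Round it to a finite $h$-net in $A_0$. For continuous $f$, the integral of $f$ along the resulting path has conditional mean $\int f\,dq+o(1)$ and conditional variance $O(h)$. ∎

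A *rule* $c$ consists of a grid $0=t_0<\dots<t_\ell=T$ and Borel functions $c_k(z|_{t_k})$ with finitely many values in $\mathrm{Lip}$, where $c_0$ is constant. We write $c(z)$ for the path equal to $c_k(z|_{t_k})$ on $(t_k,t_{k+1}]$. Thus $c(z)$ ranges over a finite set.

A *state rule* is a rule that depends on $\mu$ only. A rule is *$P$-regular* if each $c_k$ is locally constant at $z|_{t_k}$ for $P$-a.e. $z$. Every rule agrees, with probability arbitrarily close to 1, with a $P$-regular rule on the same grid, and likewise for state rules. This is because the sets with null boundary form an algebra that generates the Borel sets.

For a consistent law $P$ and $z\sim P$, define
$$R(z,q)=\mathcal J(\Phi(\mathsf S(z),q),z),\qquad V(P)=\sup_q\mathbb ER(z,q),\qquad \operatorname{gap}(P)=V(P)-\mathbb E\mathcal J(z,z).$$
The supremum is over *admissible* $q$: each $q|_t$ is a function of $z|_t$ and of a random variable $\eta$ independent of $z$.

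The function $R$ is bounded and continuous. We can therefore apply Lemma 5 with $A_0=\mathrm{Lip}$, fix the independent randomness by Fubini's theorem, and regularize the resulting rule. This gives
$$V(P)=\sup\{\mathbb ER(z,c(z)):c\text{ a }P\text{-regular rule}\}.\tag{9}$$
Also, taking $q=q^{z'}$ in Lemma 4 gives
$$\mathbb E\mathcal J(z',z)\le V(P)\qquad\text{if }z'\in\mathrm{FP}(\mathsf S(z))\text{ and }z'\text{ is adapted to }z.\tag{10}$$
In particular, $\operatorname{gap}(P)\ge0$.

**Lemma 6.** (a) *The laws of measure-valued equilibria are the consistent laws with gap zero.*

(b) *The law $P$ of a McKean–Vlasov flow is consistent, and no progressive control earns more than $V(P)$ against that flow. A closed-loop flow with a strong solution is an $\varepsilon$-strong Markovian equilibrium if and only if $\operatorname{gap}(P)\le\varepsilon$.*

*Proof.* Let $S=\sigma_0B+\int_0^\cdot\!\int b^\star d\Lambda$.

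(a) Given $(B,\Lambda)$, which determines $\mu$, equation (2) has the form (3). Its marginal at time $t$ depends only on the past of $(B,\Lambda)$, so it equals $\mu_t$. Thus $z\in\mathrm{FP}(S)$ and $B=\mathsf B(z)$, and the law is consistent.

Conversely, let $z$ have a consistent law $P$. Take $(\xi,W)$ independent of $z$, set $B=\mathsf B(z)$, and solve (2) in the filtration these generate. By (4), the conditional marginals of $X$ are $\mu$.

It remains to check that the supremum of the deviation rewards is $V(P)$. The conditional laws of a deviator's state and control form a flow $z'$ as in (10), and his reward is $\mathbb E\mathcal J(z',z)$. In the other direction, every rule is a permitted deviation, because $\Lambda|_t$ determines $z|_t$ for $t>0$. Now use (9).

(b) Let $X'$ solve (1) with any progressive control $u'$. Since $(W,B)$ is a Brownian motion in the ambient filtration, $\mathcal L(X'_t,u'_t\mid\mathcal F^B_t)=\mathcal L(X'_t,u'_t\mid B)$. Also, stochastic integrals of bounded processes against $W$ have mean zero given $B$. By Itô's formula for $f(X'-S)$, these conditional laws form a $B$-adapted flow $z'\in\mathrm{FP}(S)$.

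Taking $u'=u$ gives $B=\mathsf B(z)$. So $z$ and $B$ generate the same filtration, and $P$ is consistent. Then (10) bounds every reward by $V(P)$.

In the closed-loop case, $\bar\mu_t$ is the image of $\mu_t$ under $x\mapsto(x,\alpha(t,x,\mu))$. Hence $\mu|_t$ determines $z|_t$, every rule is a permitted deviation, and (9) applies. ∎

## 5. The limit theorem

Lemmas 3 and 6 give relative compactness in Theorem 1(a) and (b), and show that every limit $P$ is consistent. Work along a subsequence converging to $P$, and fix a $P$-regular rule $c$. By (9), it suffices to prove
$$\mathbb E^PR(z,c(z))\le\mathbb E^P\mathcal J(z,z).\tag{11}$$

**Proof of Theorem 1(b).** Inequality (11) holds up to $\varepsilon_\ell$ under the $\ell$th law. Both integrands are bounded and $P$-a.s. continuous, so it passes to the limit. ∎

**Proof of Theorem 1(a).** Regard $z^N$ as a function of the state paths, always computed with the equilibrium profile. It is nonanticipative, so player $i$ may deviate to
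$$\hat u^i_t=c(z^N)_t(X^i_t).$$
Let $z^{N,i}=(\mu^N,\bar\mu^{N,i})$ be obtained by replacing $u^i$ with $\hat u^i$ in the empirical measure. Then $\mathcal W_p(\bar\mu^{N,i}_t,\bar\mu^N_t)\le CN^{-1/p}$.

*Step 1: change of measure.* Under the equilibrium probability $\mathbb P$, define
$$\psi^i_t=\sigma(t,X^i_t)^{-1}\big(b^\circ(t,X^i_t,\hat u^i_t)-b^\circ(t,X^i_t,u^i_t)\big)$$
and the stochastic exponentials
$$Z^i=\mathcal E\Big(\int\psi^i\cdot dW^i\Big),\qquad D^i=\mathcal E\Big(\int\sigma_0^{-1}\big(b^\star(t,\bar\mu^{N,i}_t)-b^\star(t,\bar\mu^N_t)\big)\cdot dB\Big).$$
The first changes the private drift of player $i$. The second changes the common drift of all players. Thus, under $Z^i_TD^i_T\mathbb P$, the states have the law of the game in which $i$ deviates.

We have $\|Z^i_T\|_2\le C$ and $\|D^i_T-1\|_2\le CN^{-1/p}$, so dropping $D^i_T$ changes his reward by $O(N^{-1/p})$. Let $\mathbb Q^N$ choose an index $I$ uniformly and then a sample point with law $Z^I_T\mathbb P$. Averaging the Nash inequalities gives
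$$\mathbb E^{\mathbb Q^N}\rho(X^I,z^{N,I},c(z^N))\le\mathbb E\mathcal J(z^N,z^N)+\varepsilon_N+CN^{-1/p},\tag{12}$$
where
$$\rho(x,z,\phi)=\int L(t,x_t,m,\phi_t(x_t))\Lambda(dt,dm)+g(x_T,\mu_T).$$
By (T2), $\rho$ is bounded and continuous in $(x,z)$ for each of the finitely many paths $\phi$ that occur.

*Step 2: orthogonality.* Under $Z^i_T\mathbb P$, the process $\tilde W^i=W^i-\int\psi^idt$ is a Brownian motion. Let $f$ be bounded and continuous, and put $f_0(x)=\mathbb Ef(x,W)$ and $\bar f=\langle f_0,\nu\rangle$. Martingale representation gives $f(\xi^i,\tilde W^i)=M^i_T$ for a bounded process $M^i=f_0(\xi^i)+\int H^i\cdot d\tilde W^i$. By the product rule,
$$Z^i_Tf(\xi^i,\tilde W^i)-\bar f=f_0(\xi^i)-\bar f+\int_0^TZ^i_t\,(H^i_t+M^i_t\psi^i_t)\cdot dW^i_t.\tag{13}$$
The integral is an $L^2(\mathbb P)$ martingale, because $|Z^iM^i|\le\|f\|_\infty Z^i$.

The variables (13) are therefore bounded in $L^2(\mathbb P)$ and *pairwise orthogonal*. Their average has norm $O(N^{-1/2})$. Hence, for every bounded continuous $F$,
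$$\mathbb E^{\mathbb Q^N}\big[f(\xi^I,\tilde W^I)F(z^N)\big]=\bar f\,\mathbb EF(z^N)+O(N^{-1/2}).$$
So $(\xi^I,\tilde W^I,z^N)$ converges in law under $\mathbb Q^N$ to $(\xi,W,z)$, with $z\sim P$ independent of $(\xi,W)$. By (6), the bound on $\|Z^i_T\|_2$ and the regularity of $c$,
$$(\xi^I,\tilde W^I,S^N,z^{N,I},c(z^N))\Rightarrow(\xi,W,\mathsf S(z),z,c(z)).\tag{14}$$

*Step 3: passage to the limit.* The process $X^I$ solves the Lipschitz equation
$$dX_t=b^\circ(t,X_t,\phi_t(X_t))dt+\sigma(t,X_t)dW_t+dS_t,\qquad X_0=\xi,$$
with data $(\xi^I,\tilde W^I,S^N,c(z^N))$. Let $X'$ solve it with data $(\xi,W,\mathsf S(z),c(z))$.

Replace $\sigma(t,X_t)$ by its value at the preceding point of a grid of mesh $h$. The solution becomes a continuous function of the data. In both settings $\mathbb E|X_t-X_s|^2\le C|t-s|$. So, by Doob's and Gronwall's inequalities, the mean-square uniform error is at most $Ch$, uniformly in $N$.

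Thus (14) gives $(X^I,z^{N,I},c(z^N))\Rightarrow(X',z,c(z))$. Conditioning on $z$ shows that $\mathbb E\rho(X',z,c(z))=\mathbb E^PR(z,c(z))$. Letting $N\to\infty$ in (12) proves (11). ∎

## 6. The converse

Let $c$ be a state rule, and consider the feedback $\alpha(t,x,\mu)=c(\mu)_t(x)$. For $\phi\in\mathrm{Lip}$, the drift $b(t,x,\pi\otimes\phi,\phi(x))$ is Lipschitz in $(x,\pi)$. So, for each frozen continuous path of $B$, Picard iteration on successive grid intervals solves the McKean–Vlasov equation uniquely. The solution is Borel and nonanticipative in that path. This defines a closed-loop flow with a strong solution. Denote its law by $P_c$.

**Lemma 7 (writing into the noise).** *Let $B$ be an $(\mathcal H_t)$-Brownian motion. Let $h=T/\ell$, $t_k=kh$ and $0<\delta<h$. For $1\le k<\ell$, let $\zeta_k$ be finitely valued and $\mathcal H_{t_k}$-measurable. Let $\eta'=(\eta'_k)$ be independent uniform variables, independent of $\mathcal H_T$. There is a process $\tilde B$ such that:*

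1. *$\tilde B$ is adapted to $\mathcal H_t\vee\sigma(\eta')$, and is a Brownian motion in its own filtration;*
2. *$\zeta_k$ is almost surely a function of $\tilde B|_{t_k+\delta}$;*
3. *$\mathbb E\|\tilde B-B\|_\infty\le C\ell\sqrt\delta$.*

*Proof.* Outside the windows $[t_k,t_k+\delta]$, give $\tilde B$ the increments of $B$. By the isomorphism theorem for atomless measures, there is a Borel injection $\Gamma$ carrying the uniform law on $[0,1]$ to Wiener measure on $[0,\delta]$.

Suppose that $\tilde B|_{t_k}$ has been built. Number the values of $\zeta_k$, let $w_j=\mathbb P(\zeta_k=j\mid\tilde B|_{t_k})$, and put
$$\chi_k=\sum_{j<\zeta_k}w_j+\eta'_k\,w_{\zeta_k}.$$
Then $\chi_k$ is uniform and independent of $\tilde B|_{t_k}$, and these two variables determine $\zeta_k$ almost surely. Use $\Gamma(\chi_k)$ as the increment path of $\tilde B$ on the $k$th window.

The increments of $B$ after $t_k+\delta$ are independent of everything used so far. This proves 1 and 2 by induction. For 3, add the oscillations of $B$ and $\tilde B$ over the windows. ∎

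**Proposition 8.** *For every consistent $P$ there are state rules $c^\ell$ such that $P_{c^\ell}\to P$ and $\limsup_\ell\operatorname{gap}(P_{c^\ell})\le\operatorname{gap}(P)$.*

*Proof.* Let $z\sim P$ under $\mathbb P$, and put $S=\mathsf S(z)$ and $B=\mathsf B(z)$. Let $h=T/\ell<1$ and $\delta=h^3$. All limits are in probability as $h\to0$. We apply (T2) and (8) along almost surely convergent subsequences.

*Step 1: sample the feedback and the common drift.* Let $G$ be a closed ball containing the range of $b^\star$. Let $\hat q\in\mathbb M(\mathcal Y\times G)$ be the image of $\Lambda$ under
$$(t,m)\mapsto\big(t,\ \gamma(dx)m^x(du),\ b^\star(t,m)\big).$$
Its projection on $[0,T]\times\mathcal Y$ is $q^z$, and $v=b^\star(t,\mu_t\otimes\kappa)$ for $\hat q$-a.e. $(t,\kappa,v)$.

Apply Lemma 5 to $\hat q$ with $A_0=\mathrm{Lip}\times G$. Then apply Lemma 7 to the samples $\zeta_k$, in the filtration of $z$ enlarged by the sampling variables. Let $\eta$ collect all the uniform variables used.

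Put $s_0=0$, $s_\ell=T$, and $s_k=t_k+\delta$ otherwise. Define $(\phi_t,v_t)=\zeta_k$ on $(s_k,s_{k+1}]$. The delays have total length at most $\ell\delta\to0$, so $(\phi,v)\to\hat q$. Also $\tilde B\to B$, since $\ell\sqrt\delta\to0$. By Lemma 4,
$$S^h:=\sigma_0\tilde B+\int_0^\cdot v_t\,dt\to S,\qquad z^h:=\Phi(S^h,\phi)\to\Phi(S,q^z)=z.$$
The processes $\phi$, $v$ and $z^h$ are adapted to $\tilde B$, and $\tilde B|_t$ is a function of $(z|_t,\eta)$.

*Step 2: the feedback is a state rule.* By (5),
$$\sigma_0\tilde B_t=\langle x,\mu^h_t-\nu\rangle-\int_0^t\big(\langle b^\circ(s,\cdot,\phi_s(\cdot)),\mu^h_s\rangle+v_s\big)ds.$$
So $\zeta_0,\dots,\zeta_k$ and $\mu^h|_{s_{k+1}}$ determine $\tilde B|_{s_{k+1}}$, which determines $\zeta_{k+1}$. By induction, $\phi=c(\mu^h)$ almost surely for a state rule $c=c^\ell$.

*Step 3: correct the common drift.* Put $e_t=\sigma_0^{-1}\big(v_t-b^\star(t,\mu^h_t\otimes\phi_t)\big)$. By (8) and (T2),
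$$\int_0^T|\sigma_0e_t|^2dt\to\int|v-b^\star(t,\mu_t\otimes\kappa)|^2\,\hat q(dt,d\kappa,dv)=0.$$
The process $e$ is bounded and adapted to $\tilde B$. Working in the filtration of $\tilde B$, define
$$\frac{d\mathbb P^h}{d\mathbb P}=\mathcal E\Big(-\int e\cdot d\tilde B\Big)_T,\qquad B^h=\tilde B+\int_0^\cdot e_t\,dt.$$
The density has mean 1 and tends to 1 in probability, so $\|\mathbb P^h-\mathbb P\|_{TV}\to0$. Under $\mathbb P^h$, the process $B^h$ is a Brownian motion, and
$$S^h=\sigma_0B^h+\int_0^\cdot b^\star(t,\mu^h_t\otimes\phi_t)\,dt,\qquad\phi=c(\mu^h).$$
Thus $z^h$ solves, path by path, the McKean–Vlasov equation for $c$ with common noise $B^h$. Its law under $\mathbb P^h$ is $P_c$. Hence $P_{c^\ell}\to P$.

*Step 4: compare values.* Since $R$ is continuous and $\mathbb M(\mathcal Y)$ is compact, $\sup_q|R(z^h,q)-R(z,q)|\to0$. For any rule $c'$, the control $c'(z^h)$ is admissible for $z$ under $\mathbb P$, by Step 1. Uniformly in $c'$,
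$$\mathbb E^{\mathbb P^h}R(z^h,c'(z^h))=\mathbb E^{\mathbb P}R(z,c'(z^h))+o(1)\le V(P)+o(1).$$
By (9), $\limsup V(P_{c^\ell})\le V(P)$. Since $\mathcal J$ is bounded and continuous, the claim about gaps follows. ∎

**Proposition 9.** *Let $c$ be a state rule and $\varepsilon>0$. For all large $N$ there is a symmetric $(\operatorname{gap}(P_c)+C\varepsilon)$-Nash profile whose law is within $C\varepsilon$ of $P_c$ in the bounded Lipschitz metric. Here $C$ depends only on $T$ and the bounds on $L$ and $g$.*

*Proof.* Choose a $P_c$-regular state rule $c'$ on the same grid, with $c'_0=c_0$ and $P_c(c'\ne c)\le\varepsilon$. Prescribe the controls $u^i_t=c'(\mu^N)_t(X^i_t)$. For each $N$, let player 1 use an arbitrary strategy instead, with control process $u^1$.

We use Sznitman's coupling [18]. On the space carrying this game, let $z=(\mu,\bar\mu)$ be the closed-loop flow for $c$ driven by $B$. Let $\bar X^i$ be the corresponding states driven by $(\xi^i,W^i)$. They are i.i.d. given $B$. The law of large numbers on path space and the $p'$th moment bound give
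$$r_N:=\mathbb E\sup_t\mathcal W_p\Big(\frac1N\sum_i\delta_{\bar X^i_t},\mu_t\Big)^p\to0.$$

Let $\tau$ be the first grid time $t_k<T$ at which $c'_k(\mu^N)\ne c_k(\mu)$, and let $\tau=T$ if there is none. Until $\tau$, players $2,\dots,N$ use the same Lipschitz feedback as their copies. Player 1 has weight $1/N$, and his drift and control are bounded. Put
$$\Delta(t)=\frac1N\sum_i\mathbb E\sup_{s\le t\wedge\tau}|X^i_s-\bar X^i_s|^p.$$
The Burkholder–Davis–Gundy inequality gives $\Delta(t)\le C_c\big(\int_0^t\Delta(s)ds+r_N+1/N\big)$. Gronwall's lemma then yields
$$\mathbb E\Big[\sup_{t\le\tau}\mathcal W_p(\mu^N_t,\mu_t)^p+\int_0^\tau\mathcal W_p(\bar\mu^N_t,\bar\mu_t)^pdt\Big]\to0.\tag{15}$$

On the event $\{\tau=t_k<T,\ c'(\mu)=c(\mu)\}$ we have $c'_k(\mu^N)\ne c'_k(\mu)$. By (15) and the regularity of $c'$, the probability of this event tends to zero. Hence
$$\limsup_N\mathbb P(\tau<T)\le\varepsilon.\tag{16}$$

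Let $X'$ solve (1) against $z$ with control $u^1$ and noise $(\xi^1,W^1,B)$. Its reward is at most $V(P_c)$ by Lemma 6(b). By (15) and Gronwall's lemma, $\sup_{t\le\tau}|X^1_t-X'_t|\to0$ in probability. The arguments of $L(t,\cdot)$ and $g$ are tight, and these functions are bounded and continuous. So (15) and (16) give
$$\limsup_NJ_1\le V(P_c)+C\varepsilon$$
along every sequence of deviations.

If player 1 does not deviate, (15) and (16) show that the law of $z^N$ is eventually within $C\varepsilon$ of $P_c$. By symmetry, each player then earns
$$\mathbb E\mathcal J(z^N,z^N)\ge\mathbb E^{P_c}\mathcal J(z,z)-C\varepsilon-o(1).$$
These two bounds give the Nash property for player 1, and by symmetry for all players. ∎

**Proof of Theorem 1(c) and (d).** Let $P$ be consistent, and take $c^\ell$ from Proposition 8. By Lemma 6(b), $P_{c^\ell}$ is the law of an $\varepsilon_\ell$-strong Markovian equilibrium with $\varepsilon_\ell=\operatorname{gap}(P_{c^\ell})+1/\ell$.

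Apply Proposition 9 to $c^\ell$ with $\varepsilon=1/\ell$, and let $\ell=\ell(N)\to\infty$ slowly enough. This gives symmetric $\varepsilon_N$-Nash profiles whose laws tend to $P$, with $\varepsilon_N>0$ and $\limsup\varepsilon_N\le\operatorname{gap}(P)$.

If $P$ is the law of a measure-valued equilibrium, then $\operatorname{gap}(P)=0$ by Lemma 6(a). So $\varepsilon_\ell\to0$ and $\varepsilon_N\to0$. Both sequences of laws converge in $\mathcal W_p$ by Lemma 3. ∎

**Proof of Theorem 2.** Let $V^*$ be the supremum of $\mathbb E^P\mathcal J(z,z)$ over consistent $P$. All McKean–Vlasov laws are consistent. Every consistent law is a limit of laws $P_c$, which are both closed-loop and open-loop. This proves the first assertion and $V^o=V^c=V^*$.

By Lemma 3, $N$-player laws are relatively compact and their limit points are consistent. The preceding proof shows that every consistent law is the limit of laws of symmetric profiles. Since $\frac1N\sum_iJ_i=\mathbb E\mathcal J(z^N,z^N)$, the optimal average reward tends to $V^*$. ∎
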